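# Problems in Monadic NP Avoid Double-Exponential Lower Bounds Exactly on Monadically Dependent Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithms given by Courcelle's theorem depend on the width of the input through a tower of exponentials. Foucaud et al. [ICALP 2024] discovered that natural problems in NP can already require a tower of height two. We determine on which graph classes this can happen for *monadic NP*, the problems that ask for vertex sets satisfying a first-order condition.

On every monadically dependent class, all these problems can be solved in time $2^{O(\mathsf{rw}^{1+\varepsilon})}\cdot n^{O(1)}$ for every $\varepsilon>0$, where $\mathsf{rw}$ is the rank-width. So can their optimization and counting versions. On every other hereditary class they require towers of arbitrary height, unless P = NP. For subgraph-closed classes the same dichotomy holds for treewidth, and the boundary is nowhere denseness.

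On classes of bounded expansion or bounded twin-width the dependence is single-exponential. Thus every problem in monadic NP can be solved in time $2^{O(\sqrt n)}$ on graphs excluding a fixed minor. More generally, on monadically dependent classes each block of set quantifiers costs one exponential, while first-order quantifiers do not raise the tower at all.

## 1 Introduction

Every problem expressible in monadic second-order logic (MSO) is fixed-parameter tractable by treewidth [Cou90] and by clique-width [CMR00]. The dependence on the parameter is a tower of exponentials whose height grows with the formula. Yet many classical problems in NP have single-exponential algorithms. One would like to know what separates the two behaviors.

**Double-exponential lower bounds inside NP.** Marx and Mitsou [MM16] attributed their double- and triple-exponential lower bounds to the alternations that place a problem high in the polynomial hierarchy. Foucaud et al. [FGK+24] showed that such alternations are not needed. Under the Exponential Time Hypothesis (ETH), Metric Dimension and Geodetic Set require double-exponential time in the treewidth, even for bounded diameter. Strong Metric Dimension requires it in the vertex cover number. Similar bounds followed for Locating-Dominating Set and other problems [CFMT24].

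Foucaud et al. asked which common properties cause these running times. Their reductions share a feature of the *input graph*: exponentially many vertices receive distinct names through their neighborhoods in a small separator. We show that the phenomenon is governed by a property of the input class.

> A hereditary class supports double-exponential lower bounds for monadic NP precisely when first-order logic can encode all graphs in its colored members. In that case it supports towers of every height.

**Monadic NP.** Each first-order formula $\psi(X_1,\dots,X_m)$ with free set variables defines the following problem.

> **Input:** A graph $G$.
>
> **Question:** Are there $X_1,\dots,X_m\subseteq V(G)$ such that $G\models\psi(X_1,\dots,X_m)$?

One may also count the solutions or ask for one of minimum weight. This covers 3-Coloring, Dominating Set and Locating-Dominating Set. For any fixed bound on the diameter, it covers all three problems of [FGK+24].

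A class is *monadically dependent* if no fixed first-order formula encodes all graphs in its vertex-colored members. Examples include all nowhere dense classes and all classes of bounded twin-width.

**Technical contributions.** Write $\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$.

> **Theorem 1.** Let $\mathcal C$ be a hereditary graph class.
>
> 1. If $\mathcal C$ is monadically dependent, then for every $\varepsilon>0$, every problem in monadic NP can be solved on $\mathcal C$ in time $2^{O(\mathsf{rw}^{1+\varepsilon})}\cdot n^{O(1)}$. (Sections 6, 7)
> 2. Otherwise, for every $h$, some problem in monadic NP cannot be solved on $\mathcal C$ in time $\exp_h(\mathsf{rw})\cdot n^{O(1)}$, unless P = NP. (Section 5)
>
> Both statements also hold for clique-width. If $\mathcal C$ is closed under subgraphs, both hold for treewidth, and the first case occurs exactly when $\mathcal C$ is nowhere dense.

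We prove a stronger form of the first statement (Theorem 16). An MSO formula with $k$ blocks of set quantifiers, followed by an arbitrary first-order formula, can be evaluated in time $\exp_k(O(\mathsf{rw}^{1+\varepsilon}))\cdot n^{O(1)}$. The height $k$ is optimal. So the explanation of Marx and Mitsou is correct for MSO on monadically dependent classes, and fails on every other hereditary class.

For bounded expansion and bounded twin-width we can take $\varepsilon=0$. This has the following consequences.

> **Corollary 2.**
>
> 1. On every class of bounded expansion, every problem in monadic NP can be solved in time $2^{O(\mathsf{tw})}\cdot n^{O(1)}$, even with edge sets allowed. This includes Locating-Dominating Set and, for each fixed bound on the diameter, Metric Dimension, Strong Metric Dimension and Geodetic Set.
> 2. On graphs excluding a fixed minor, all these problems can be solved in time $2^{O(\sqrt n)}$.

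Under the ETH both general bounds are optimal, as 3-Coloring on planar graphs shows.

## 2 Technical Overview

**Few states.** Our algorithm is the usual dynamic program over first-order types, generating only the types that occur. The work lies in counting them.

A cut of rank $w$ has a set $P$ of at most $w$ vertices on its outer side that determines all adjacencies across it. A partial solution is a coloring of the inner side. Its state is a nested set of depth $q$, the quantifier rank, whose innermost entries are neighborhoods in $P$. In general each level of nesting costs an exponential. On a monadically dependent class we collapse the levels in three steps.

1. Uniform definability of types names each nested set by a bounded tuple from $P$. Hence the nested type of a tuple is determined by finitely many fixed formulas with parameters in $P$.
2. Such formulas split the vertices into almost linearly many classes. Choosing representatives $q$ times gives a set of $O(w^{1+\varepsilon})$ vertices from which the state can be read off.
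3. There are few graphs of that size in the class.

The representatives depend on the partial solution. This is harmless because we count the graphs they induce, not their positions in the input.

**Many states.** A hereditary class that is not monadically dependent contains one of a few explicit patterns [DMT24]. We encode a 3-SAT instance in a shallow forest attached to very few vertices, and embed the result in the pattern. The embedding must be decodable without colors, and its width must stay small. For the second requirement we arrange the rows and columns of the pattern along a path decomposition.

## 3 Related Work

### 3.1 The Cost of Courcelle's Theorem

Frick and Grohe [FG04] proved that towers are unavoidable for MSO. Our formula encoding adapts their nested binary names, with the small separator of [FGK+24] at the bottom. Fichte, Hecher and Pfandler [FHP20] determined the height for quantified Boolean formulas.

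The closest upper bound is due to Lokshtanov et al. [LPS+26]. On general graphs they obtain $\exp_{d-1}(\mathsf{tw}^{O(1)})\cdot n^{O(1)}$ for $d$ quantifier blocks, with nearly matching lower bounds. There, blocks of *vertex* quantifiers count towards $d$.

Single-exponential meta-theorems are known for restricted logics [Pil11, BDJ23]. We allow all of first-order logic and restrict the class instead. Gajarský et al. [GPS+24] study a different question, the dependence on the length of a first-order formula.

### 3.2 Monadically Dependent Classes

Dreier, Mählmann and Toruńczyk found the forbidden patterns [DMT24] and recently treated first-order model checking on these classes [DMT26]. Model checking concerns one coloring of the graph. Here we must control the types of all colorings together.

Dreier et al. [DMM+26] proved that these classes have almost linear neighborhood complexity, and [U26] derives this from uniform definability of types. Lemma 11 is the version with tuples of parameters. We include its proof for completeness and claim no novelty for it. Its nowhere dense case is in [PST18]. Our Lemma 13 is in the spirit of the work of Chernikov and Simon [CS15] on structures with a named subset.

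## 4 Preliminaries

Logarithms are binary. Hidden constants may depend on the class, the formula and $\varepsilon$.

**Graph theory.** A class is *hereditary* if it is closed under induced subgraphs. Vertices $u,v$ are *twins* if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$; this is an equivalence relation. The $r$-subdivision of a graph replaces every edge by a path with $r$ inner vertices.

A class is *nowhere dense* if, for every $r$, it excludes some $r$-subdivided clique as a subgraph. Thus a subgraph-closed class that is not nowhere dense contains the $r$-subdivisions of all graphs, for some $r\ge1$. In a nowhere dense class, the neighborhoods have $O(|W|^{1+\varepsilon})$ distinct traces on any nonempty set $W$ [EGK+17].

**Rank decompositions.** A rank decomposition is a rooted binary tree with leaf set $V(G)$. Let $A_t$ be the set of leaves below a node $t$. The width is the largest $\mathrm{GF}(2)$-rank of the adjacency matrix between some $A_t$ and its complement. The least possible width is $\mathsf{rw}(G)$.

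A decomposition of width $O(\mathsf{rw}+1)$ can be found in time $2^{O(\mathsf{rw})}n^{O(1)}$ [OS06]. We have $\mathsf{rw}\le\mathsf{cw}<2^{\mathsf{rw}+1}$ [OS06] and $\mathsf{rw}\le\mathsf{tw}+1$ [Oum08].

**Logic.** A *colored graph* carries a fixed finite number of unary predicates. A class $\mathcal C$ *transduces* $\mathcal D$ if there is a first-order formula $\eta(x,y)$ such that every member of $\mathcal D$ is an induced subgraph of the graph defined by $\eta$ in some colored member of $\mathcal C$. Transductions compose. The class $\mathcal C$ is *monadically dependent* if it does not transduce all graphs. Nowhere dense classes [AA14] and classes of bounded twin-width [BKTW22] have this property.

For a finite set $\Delta$ of first-order formulas $\delta(\bar x;\bar y)$, the *$\Delta$-type* of $\bar a$ over $W$ in $M$ is
$$\{(\delta,\bar b):\ \delta\in\Delta,\ \bar b\in W^{\bar y},\ M\models\delta(\bar a;\bar b)\}.$$
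Adding a dummy variable if necessary, we keep $\bar y$ nonempty.

On the colored members of a monadically dependent class, every formula has bounded VC-dimension [BS85]. Uniform definability of types over finite sets ([CS15]; [EK21, Main Theorem]) therefore gives the following.

**Proposition 3.** *Let $\mathcal C$ be monadically dependent. For every formula $\delta(\bar x;\bar y)$ there is a formula $\delta^\sharp(\bar y;\bar z)$ with this property. For every colored member $M$ of $\mathcal C$, every $W\subseteq V(M)$ with $|W|\ge2$ and every $\bar a$, some $\bar c\in W^{\bar z}$ satisfies*
$$M\models\delta(\bar a;\bar b)\iff M\models\delta^\sharp(\bar b;\bar c)\qquad\text{for all }\bar b\in W^{\bar y}.$$

**Patterns.** Fix $r\ge1$, and let $i,j$ range over an interval of integers, whose size is the *order* of the pattern. An *$r$-crossing* consists of *roots* $a_i,b_j$ and disjoint $r$-vertex paths $\pi_{i,j}$. We call $i$ the *row* and $j$ the *column*. There are three kinds.

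- In the *star* crossing, $a_i$ is adjacent to the first vertex of each $\pi_{i,j}$, and $b_j$ to the last.
- The *clique* crossing also turns the neighborhood of every root into a clique.
- In the *half-graph* crossing, $a_i$ is adjacent to the first vertex of $\pi_{i',j}$ whenever $i\le i'$, and $b_j$ to the last vertex of $\pi_{i,j'}$ whenever $j\le j'$.

Layer $0$ consists of the $a_i$, and layer $r+1$ of the $b_j$. For $1\le\ell\le r$, layer $\ell$ consists of the $\ell$-th vertices of the paths. A *flip* is a symmetric relation $F$ on the layers. Applying it toggles the adjacency of any two distinct vertices whose layers are related by $F$.

The *comparability grid* has the pairs $(i,j)$ as vertices. Two are adjacent when they are comparable in the product order.

**Proposition 4** ([DMT24]). *A class is monadically dependent if and only if, for every $r\ge1$, there is a $k$ such that it excludes as induced subgraphs all flipped star, clique and half-graph $r$-crossings of order $k$, and the comparability grid of order $k$.*

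## 5 Monadic NP: Lower Bounds Regarding Rank-Width and Treewidth

We begin with the hardness half of the dichotomy.

**Theorem 5.** *Assume P $\ne$ NP and let $h\ge1$.*

1. *If $\mathcal C$ is hereditary and not monadically dependent, some problem in monadic NP has no algorithm on $\mathcal C$ running in time $\exp_h(\mathsf{rw})\cdot n^{O(1)}$.*
2. *If $\mathcal C$ is closed under subgraphs and not nowhere dense, the same holds with $\mathsf{tw}$ in place of $\mathsf{rw}$.*

### 5.1 Preliminary Tool: Nested Names

An ordering $v_1,\dots,v_N$ of a graph has *separation* at most $p$ if, for every $t$, at most $p$ of $v_1,\dots,v_t$ have a neighbor after $v_t$. The treewidth is then at most $p$.

**Lemma 6.** *For every $g\ge1$ there are a monadic NP sentence $\beta$ and a polynomial-time algorithm as follows. Given a 3-CNF formula on $\nu$ variables, let $s\ge1$ be least with $\exp_g(s)\ge\nu$. The algorithm returns a bipartite graph $H$ and an ordering of separation at most $s+g+2$. No vertex of $H$ has degree $0$ or $2$, and $H\models\beta$ if and only if the formula is satisfiable.*

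*Proof.* Create *ports* $0,\dots,s-1$. For $0\le i<\exp_j(s)$, define a rooted tree $T_j(i)$ whose root has *level* $j$.

- $T_0(i)$ is one vertex, which we join to port $i$.
- The root of $T_{j+1}(i)$ has one subtree $T_j(b)$ for every position $b$ of a one in the binary expansion of $i$.

For $i<\nu$, the tree $T_g(i)$ has $O((1+\log\nu)^g)$ vertices.

For each variable $x_i$, with $0\le i<\nu$, take a copy of $T_g(i)$ and color its root *variable*. For each clause take a vertex colored *clause*. For each of its literals, on $x_i$ say, attach a fresh copy of $T_g(i)$ with root colored *positive* or *negative*. Give the ports and each level below $g$ a color of their own.

Let $\mathrm{eq}_0(x,y)$ say that $x$ and $y$ are adjacent to a common port. Let $\mathrm{eq}_{j+1}(x,y)$ say that each level-$j$ neighbor of $x$ is $\mathrm{eq}_j$ to some level-$j$ neighbor of $y$, and conversely. By induction, the roots of $T_j(i)$ and $T_j(i')$ satisfy $\mathrm{eq}_j$ exactly when $i=i'$.

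The sentence $\beta$ asks for a set $X$ such that every clause vertex has one of the following:

- a positive neighbor that is $\mathrm{eq}_g$ to a variable root in $X$;
- a negative neighbor that is $\mathrm{eq}_g$ to a variable root outside $X$.

This expresses satisfiability.

To remove the colors, number them $1,2,\dots$ and attach $c+2$ leaves to every vertex of color $c$. The colors remain first-order definable, and all degrees are $1$ or at least $3$. The graph is bipartite by parity of levels.

Finally, list the ports first and the remaining forest in preorder. A listed vertex with an unlisted neighbor is a port or one of the at most $g+2$ proper ancestors of the next vertex. ∎

### 5.2 Reduction

Let $\mathcal C$ be hereditary and not monadically dependent. By Proposition 4 and the pigeonhole principle, $\mathcal C$ contains one fixed kind of pattern in every order. This is either the comparability grid, or an $r$-crossing of a fixed kind with fixed $r$ and fixed flip $F$.

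For the grid we put $r=1$ and write $a_i=(i,0)$, $b_j=(0,j)$ and $\pi_{i,j}=(i,j)$. For positive indices, roots and paths are then adjacent exactly as in the half-graph crossing. We call these two patterns *ordered*.

Let $H$ come from Lemma 6, with sides $U,U'$ and an ordering $v_1,\dots,v_N$ of separation at most $p$. We select vertices of the unflipped pattern in three steps.

- **Core.** Select $a_i$ for each $v_i\in U$, and $b_j$ for each $v_j\in U'$. Select $\pi_{i,j}$ for each edge $v_iv_j$ with $v_i\in U$. These vertices induce a graph $K$ with layers $L_0,\dots,L_{r+1}$.

- **Markers** (ordered patterns only). Let $Z_a$ consist of the first vertices of $\pi_{i,0}$ for $N<i\le N+r+3$. Let $Z_b$ consist of the last vertices of $\pi_{0,j}$ for $N<j\le N+r+4$. Within $K$, each vertex of $Z_a$ has neighborhood $L_0$, and each vertex of $Z_b$ has neighborhood $L_{r+1}$. Let $K^+$ be the graph induced by the core and the markers, if any.

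- **Probes** (crossings only). Select a set $I_\ell$ of $r+5$ further vertices in every layer $\ell$. For the two root layers, use indices just above all those used so far. For the other layers, take the $\ell$-th vertices of paths $\pi_{-t,-t}$, with a new $t\ge1$ for each probe. Before the flip, every probe is isolated among the selected vertices.

The output $G$ is the subgraph induced by the selected vertices after the flip. For the grid, $G=K^+$. The graph $G$ is computable in polynomial time and belongs to $\mathcal C$.

### 5.3 Correctness of the Reduction

A graph is *definable* in another if its vertex set and its edge set are given by first-order formulas without colors or parameters. The formulas below depend only on the fixed pattern.

**Lemma 7.** *The graph $K^+$ has no isolated vertex, its twin classes have at most $r+4$ vertices, and $H$ is definable in it.*

*Proof.* The first claim holds because $H$ has no isolated vertex.

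No two vertices in the same layer of $K$ are twins:

- Roots $a_i,a_{i'}$ with $i<i'$ are distinguished by the first vertex of a path in row $i$. The same argument applies to the $b_j$.
- For $r\ge2$, two path vertices are distinguished by a neighbor along one of their paths.
- For $r=1$, they differ in row or column, and the root with the larger of the two indices distinguishes them.

So the twin classes of $K$ have at most $r+2$ vertices.

*Star and clique crossings.* In the star case the roots are the vertices whose degree is not $2$. In the clique case they are the vertices whose neighborhood is a clique.

In both cases, two roots are adjacent in $H$ exactly when their distance in $K$ is $r+1$. Indeed, a path of that length between opposite sides advances one layer per step, so it follows some $\pi_{i,j}$. Roots on the same side are at distance at least $2r+1$.

*Ordered patterns.* Every vertex of $K$ has a neighbor in $K-L_0$, so it is not a twin of a vertex of $Z_a$. The same holds for $Z_b$, by symmetry. Hence $Z_a$ and $Z_b$ are the only twin classes of sizes $r+3$ and $r+4$, respectively, and all others are smaller. This defines the markers, then $L_0$ and $L_{r+1}$, and then the set of path vertices.

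Restricted to the path vertices, the neighborhoods of the $a_i$ form a strictly decreasing chain. Say that $a\in L_0$ *owns* a path vertex $x$ if $a$ has the smallest such neighborhood among the roots in $L_0$ adjacent to $x$. Then $a_i$ owns exactly the first vertices in row $i$. Likewise, $b_j$ owns exactly the last vertices in column $j$.

Thus $v_iv_j\in E(H)$ if and only if there is a walk $x_1,\dots,x_r$ on path vertices such that $a_i$ owns $x_1$ and $b_j$ owns $x_r$. For $r\ge2$ this uses that the path vertices induce the disjoint union of the paths. ∎

The next step uses twins to undo the flip, as in [DMT24].

**Lemma 8.** *The graph $K^+$ is definable in $G$.*

*Proof.* Only crossings need an argument. The adjacency of a vertex $u$ to the probes other than itself reveals the row of $F$ belonging to its layer. Twins of $G$ therefore have equal rows of $F$, so they were twins before the flip.

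By Lemma 7, the twin class in $G$ of a vertex of $K^+$ contains no probe and has at most $r+4$ vertices. Each $I_\ell$ consists of $r+5$ twins. So the set $I$ of probes is definable.

Given $u\notin I$, take any $z\in I$ with the same neighbors as $u$ in $I\setminus\{z\}$. Every probe in the layer of $u$ qualifies, and every such $z$ has the same row of $F$ as $u$. For $v\notin I\cup\{u\}$, the pair $uv$ was therefore toggled exactly when $zv\in E(G)$. Hence $uv\in E(K^+)$ if and only if exactly one of $uv$ and $zv$ is an edge of $G$. ∎

**Lemma 9.** $\mathsf{rw}(G)=O(p^2)$.

*Proof.* There are $O(1)$ markers and probes, and deleting a vertex changes the rank of a cut by at most one. So we consider only the core.

A core vertex has a row, a column, or both; call these its *coordinates*. Order the core by largest coordinate. It suffices to bound the rank of each prefix cut.

Fix $t$. Call a vertex *early* if all its coordinates are at most $t$, and *late* otherwise. Let $S$ be the set of indices $i\le t$ such that $v_i$ has a neighbor after $v_t$, so that $|S|\le p$. Each coordinate of a late vertex lies in $S$ or exceeds $t$.

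An early and a late vertex never lie on the same path. Their adjacency in $G$ thus depends only on their layers, on how their rows compare, and on how their columns compare. Hence the early vertices have at most $(r+2)(2p+1)^2$ distinct neighborhoods among the late ones.

At most $rp+1$ vertices have largest coordinate exactly $t+1$. Every prefix cut therefore has rank $O(p^2)$. ∎

*Proof of Theorem 5.* Apply Lemma 6 with $g=h+1$, and construct $G$. Substituting the definitions from Lemmas 7 and 8 into $\beta$ gives a fixed monadic NP sentence. It holds in $G$ exactly when the 3-CNF formula is satisfiable.

By Lemma 9, $\mathsf{rw}(G)=O(s^2)$, which is at most $2^{s-1}$ once $\nu$ is large. By the choice of $s$,
$$\exp_h(\mathsf{rw}(G))\le\exp_{h+1}(s-1)<\nu .$$
The supposed algorithm would thus solve 3-SAT in polynomial time.

For the second statement, choose $r\ge1$ such that $\mathcal C$ contains all $r$-subdivisions. Output the $r$-subdivision of $H$, which is the core of the unflipped star crossing. It has treewidth at most $p=O(s)$, and Lemma 7 applies to it. The same calculation finishes the proof. ∎

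## 6 Monadically Dependent Classes: Bounding the Number of States

Fix a monadically dependent class $\mathcal C$ and integers $m,q$. A *frame* $(G,A,P)$ consists of $G\in\mathcal C$ and disjoint sets $A,P\subseteq V(G)$. A *coloring* is a map $\chi:A\to2^{\{1,\dots,m\}}$. Let $M_\chi$ be $G$ with these $m$ colors and two further colors for $A$ and $P$.

For a tuple $\bar a$ from $A$, let $\mathrm{tp}^0_\chi(\bar a)$ record the equalities and adjacencies among its entries, together with $\chi(a_i)$ and $N(a_i)\cap P$ for each $i$. Put
$$\mathrm{tp}^{j+1}_\chi(\bar a)=\Big(\mathrm{tp}^0_\chi(\bar a),\ \{\mathrm{tp}^j_\chi(\bar ab):b\in A\}\Big).$$
The *state* of $\chi$ is $\mathrm{tp}^q_\chi$ of the empty tuple. We view it as a tree of depth $q$.

**Theorem 10.** *Let $\varepsilon>0$, and consider a frame with $|P|\le w$, where $w\ge2$.*

1. *Its colorings have $2^{O(w^{1+\varepsilon})}$ distinct states. Every node of a state has $O(w^{1+\varepsilon})$ children.*
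2. *If $\mathcal C$ has bounded expansion or bounded twin-width, there are only $2^{O(w)}$ distinct states.*

For $|P|\le1$ all these numbers are bounded by constants. We therefore assume $|P|\ge2$.

### 6.1 Preliminary Tools

**Lemma 11.** *Let $\Delta$ be a finite set of formulas $\delta(x;\bar y)$, where $x$ is a single variable, and let $\varepsilon>0$. In a colored member of $\mathcal C$, the vertices have $O(|W|^{1+\varepsilon})$ distinct $\Delta$-types over any set $W$ with $|W|\ge2$.*

*Proof.* Apply Proposition 3 to every $\delta\in\Delta$. Call $\bar c=(\bar c_\delta)_{\delta\in\Delta}\in W^d$ a *code* of $v$ if
$$\bigwedge_{\delta\in\Delta}\ \forall\bar y\in W\ \big(\delta(v;\bar y)\leftrightarrow\delta^\sharp(\bar y;\bar c_\delta)\big).$$
Here $d\ge1$ is a constant. Every vertex has a code, and vertices sharing a code have the same type. Once $W$ is a color, being a code is first-order definable.

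Let $B$ contain one vertex of each type that is not realized in $W$. It suffices to bound $|B|$.

We isolate codes by sampling, as in [VV86]. Put $\lambda=\lceil\log|W|\rceil+1$. Choose $i\in\{1,\dots,\lambda\}$ uniformly, and put each element of $W$ into a set $Z$ independently with probability $2^{-i}$. For any nonempty $Y\subseteq W$, some $i$ gives $\mu:=|Y|2^{-i}\in(\frac14,\frac12]$. For that $i$, we have $|Z\cap Y|=1$ with probability at least $\mu(1-\mu)>\frac18$.

Take independent copies $Z_1,\dots,Z_d$ of $Z$, and fix $v\in B$. With probability at least $1/(8\lambda)$, the set $Z_1$ contains exactly one first entry of a code of $v$. Apply the same argument to the second entries of the codes starting with it, and so on. With probability at least $(8\lambda)^{-d}$, exactly one code of $v$ lies in $Z_1\times\dots\times Z_d$.

Fix sets $Z_i$ for which this holds for all $v$ in some $B'\subseteq B$ with $|B'|\ge(8\lambda)^{-d}|B|$. Denote the unique code by $(f_1(v),\dots,f_d(v))$. This map is injective on $B'$, and it is definable once the $Z_i$ are colors.

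Form the bipartite graph between $B'$ and $W$ that joins $v$ to $f_1(v),\dots,f_d(v)$. With $d$ more colors on $B'$, one fixed formula defines any subset of its edges. So $\mathcal C$ transduces the class of all subgraphs of all graphs arising in this way.

That class is nowhere dense. Otherwise it would contain the $r$-subdivisions of all graphs, and $\mathcal C$ would transduce all graphs. Hence the vertices of $B'$ have $O(|W|^{1+\varepsilon/2})$ distinct neighborhoods. Each neighborhood comes from at most $d^d$ codes, so $|B|=O(\lambda^d|W|^{1+\varepsilon/2})$. ∎

Passing from neighborhood complexity to counting graphs is a known step; see [BDSZ25]. A short argument suffices here.

**Lemma 12.** *For every $\varepsilon>0$, the number $\gamma(N)$ of graphs on $\{1,\dots,N\}$ isomorphic to an induced subgraph of a member of $\mathcal C$ is $2^{O(N^{1+\varepsilon})}$.*

*Proof.* Fix $0<\eta<\min(\varepsilon,1)$, and consider such a graph with $N$ large. Put $s=\lfloor N^{1-\eta}\rfloor$ and $D=(2N/s)\ln N$.

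Suppose that the neighborhoods of every two vertices differ in at least $D$ places. Then $s$ independent uniform vertices fail to distinguish a given pair with probability at most $N^{-2}$. So some set of at most $s$ vertices carries $N$ distinct traces. But Lemma 11 allows only $O(s^{1+\eta})=o(N)$.

Hence two vertices $u,v$ have neighborhoods differing in fewer than $D$ places. The graph is determined by $u$, $v$, those places, and the graph obtained by deleting $u$. Thus
$$\log\gamma(N)\le\log\gamma(N-1)+O(N^\eta\log^2N),$$
and summing gives the claim. ∎

The following lemma removes the nesting from the states.

**Lemma 13.** *For all $j,\ell\ge0$ there is a finite set $\Delta_{j,\ell}$ of formulas $\delta(x_1,\dots,x_\ell;\bar y)$ with this property. Take any frame, colorings $\chi,\chi'$, and $\bar a,\bar a'\in A^\ell$. If $\bar a$ in $M_\chi$ and $\bar a'$ in $M_{\chi'}$ have the same $\Delta_{j,\ell}$-type over $P$, then $\mathrm{tp}^j_\chi(\bar a)=\mathrm{tp}^j_{\chi'}(\bar a')$.*

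*Proof.* We use induction on $j$. For $j=0$, take the atomic formulas in $x_1,\dots,x_\ell,y$.

Suppose that $\Delta_{j,\ell+1}=\{\delta_1,\dots,\delta_s\}$ has been constructed. Using Proposition 3, define
$$\theta(\bar x;\bar z_1,\dots,\bar z_s):=\exists x'\in A\ \bigwedge_{i=1}^s\forall\bar y_i\in P\ \big(\delta_i(\bar xx';\bar y_i)\leftrightarrow\delta_i^\sharp(\bar y_i;\bar z_i)\big).$$
Let $\Delta_{j+1,\ell}$ consist of $\Delta_{0,\ell}$, the formula $\theta$, and the formulas $\delta^\sharp_i$ with all their variables treated as parameters.

Assume that $\bar a$ and $\bar a'$ have the same $\Delta_{j+1,\ell}$-type over $P$. Their values of $\mathrm{tp}^0$ agree.

Let $b\in A$. Choose tuples $\bar c_i$ from $P$ by applying Proposition 3 to $\delta_i$ and $\bar ab$ in $M_\chi$. Then $\theta(\bar a;\bar c_1,\dots,\bar c_s)$ holds in $M_\chi$. So $\theta(\bar a';\bar c_1,\dots,\bar c_s)$ holds in $M_{\chi'}$, with some witness $b'\in A$. For every $i$ and every tuple $\bar u$ from $P$,
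$$
\begin{aligned}
M_\chi\models\delta_i(\bar ab;\bar u)&\iff M_\chi\models\delta_i^\sharp(\bar u;\bar c_i)\\
&\iff M_{\chi'}\models\delta_i^\sharp(\bar u;\bar c_i)\iff M_{\chi'}\models\delta_i(\bar a'b';\bar u).
\end{aligned}
$$
By induction, $\mathrm{tp}^j_\chi(\bar ab)=\mathrm{tp}^j_{\chi'}(\bar a'b')$. Exchanging the two colorings gives the reverse inclusion. ∎

### 6.2 Small Witnesses for States

*Proof of Theorem 10(1).* Choose $\eta>0$ with $(1+\eta)^{q+1}\le1+\varepsilon$, and fix a coloring $\chi$. We construct sets
$$P=W_0\subseteq W_1\subseteq\dots\subseteq W_q\subseteq A\cup P.$$

Given $W_i$, regard the formulas of $\Delta_{q-i-1,\,i+1}$ as formulas in the single variable $x_{i+1}$. The variables $x_1,\dots,x_i$ become additional parameters. Obtain $W_{i+1}$ by adding one vertex of $A$ for each type over $W_i$ that is realized by a vertex of $A$. By Lemma 11, $|W_{i+1}|=O(|W_i|^{1+\eta})$. Therefore $|W_q|=O(w^{(1+\eta)^q})$.

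Let $\bar a\in(W_i\cap A)^i$ and $b\in A$, and let $b'\in W_{i+1}\cap A$ represent the type of $b$. The set $W_i$ contains both $P$ and the entries of $\bar a$. So $\bar ab$ and $\bar ab'$ have the same $\Delta_{q-i-1,\,i+1}$-type over $P$. Lemma 13 now gives
$$\mathrm{tp}^{q-i}_\chi(\bar a)=\Big(\mathrm{tp}^0_\chi(\bar a),\ \{\mathrm{tp}^{q-i-1}_\chi(\bar ab'):b'\in W_{i+1}\cap A\}\Big).\tag{1}$$

Apply (1) recursively, starting from the empty tuple. Every node of the state has at most $|W_q|$ children. Moreover, the state is determined by the following data:

- the graph $G[W_q]$, with the vertices of $P$ identified;
- the colors on $W_q$;
- for each $v\in W_q$, the least $i$ with $v\in W_i$.

Number $W_q$ by $1,\dots,N$, putting $P$ first in an order that does not depend on $\chi$. For each $N$, there are at most $\gamma(N)\,(2^m(q+1))^N$ choices of these data. By Lemma 12, applied with $\eta$, the sum over all possible $N$ is $2^{O(w^{1+\varepsilon})}$. ∎

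### 6.3 Single-Exponential Bounds

Suppose that $\mathcal C$ has bounded expansion. Given a linear order on $V(G)$, let $R_\rho(v)$ be the set of vertices $u$ for which some $v$–$u$ path of length at most $\rho$ has $u$ as its least vertex. By [HK21], there is a function $f$ such that every $G\in\mathcal C$ has a single order with $|R_\rho(v)|\le f(\rho)$ for all $\rho$ and $v$. Fix this order.

Two colorings *$p$-agree on* $U$ if $M_\chi$ and $M_{\chi'}$ satisfy the same formulas of quantifier rank at most $p$, with free variables assigned in $U$. The next lemma is a form of the local separation lemma of [PST18].

**Lemma 14.** *For every $j$ there is an $r$, and for all $j,b$ there is a $p$, such that the following holds. Let $U,U',S$ have size at most $b$, and suppose that every $U$–$U'$ path of length at most $r$ meets $S$. If two colorings $p$-agree on $U\cup S$ and on $U'\cup S$, then they $j$-agree on $U\cup U'$.*

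*Proof.* Put $r=2\cdot7^j+1$. Delete all edges at $S$, and add colors for $\{s\}$ and for the old neighborhood $N(s)$, for each $s\in S$. The old structure is quantifier-free definable in the new one. The converse holds with $S$ as parameters. In the new graph, $U\cup S$ and $U'\setminus S$ are at distance more than $r$.

By Gaifman's theorem [Gai82], a formula of rank $j$ is a Boolean combination of sentences and of formulas evaluated in the $7^j$-neighborhood of its free variables. For a tuple from $U\cup U'$, that neighborhood is a disjoint union of two parts with no edges between them. One surrounds the entries in $U\cup S$, and the other surrounds the entries in $U'\setminus S$.

By the Feferman–Vaught theorem for disjoint unions, each local formula is a Boolean combination of formulas about one part only. These combinations do not depend on the coloring. Translating back gives formulas about $U\cup S$ or about $U'\cup S$, of rank bounded in terms of $j$ and $b$. ∎

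**Lemma 15.** *For all $d\ge1$, $j$ and $\rho$ there are $p$ and $\rho'$ with this property. If two colorings $p$-agree on each of $R_{\rho'}(v_1),\dots,R_{\rho'}(v_d)$, then they $j$-agree on $R_\rho(v_1)\cup\dots\cup R_\rho(v_d)$.*

*Proof.* The case $d=1$ is immediate. For $d>1$, take $r$ from Lemma 14 and put
$$U=\bigcup_{i<d}R_\rho(v_i),\qquad U'=R_\rho(v_d),\qquad Y=\bigcup_{i<d}R_{\rho+r}(v_i),\qquad Y'=R_{\rho+r}(v_d).$$
The least vertex of any $U$–$U'$ path of length at most $r$ belongs to $S:=Y\cap Y'$. All these sets have size at most $d\,f(\rho+r)$.

By Lemma 14, it suffices that the colorings $p_0$-agree on $Y$ and on $Y'$, for a constant $p_0$. Apply the induction hypothesis with $(d-1,p_0,\rho+r)$ to $Y$. Then increase $p$ and $\rho'$ so that $p\ge p_0$ and $\rho'\ge\rho+r$. ∎

*Proof of Theorem 10(2).* Suppose first that $\mathcal C$ has bounded expansion. Let $d$ and $j$ bound the number of free variables and the rank of the formulas in $\Delta_{q,0}$. Apply Lemma 15 with $\rho=0$.

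Two colorings that $p$-agree on $R_{\rho'}(v)$ for every $v\in P$ give the same $\Delta_{q,0}$-type over $P$. By Lemma 13 they have the same state. Since $|R_{\rho'}(v)|\le f(\rho')$, each $v\in P$ splits the colorings into a bounded number of agreement classes. Hence there are $2^{O(w)}$ states.

Now suppose that $\mathcal C$ has bounded twin-width. Then a formula $\delta(x;\bar y)$ has $O(|W|)$ types over $W$ [GPPT22, Theorem 1.3]. This extends to colored graphs, since colors can be replaced by pendant leaves while keeping the twin-width bounded. It extends to finite sets $\Delta$, since equalities among extra parameters can select a formula from $\Delta$. So in Section 6.2 we get $|W_q|=O(w)$.

The graphs of $\mathcal C$ admit linear orders under which they have bounded twin-width as ordered graphs. Their induced subgraphs on $N$ vertices then form only $2^{O(N)}$ ordered graphs [BKTW22, BGO+24]. Fix such an order of $G$, and use it to number $W_q$. The order also identifies the individual vertices of $W_0=P$. The data in Section 6.2 now have $2^{O(w)}$ possible values. ∎

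## 7 Algorithms

A *$k$-block formula* has the form
$$\varphi(\bar X_1)=Q_2\bar X_2\cdots Q_k\bar X_k\ \psi(\bar X_1,\dots,\bar X_k),$$
where the $\bar X_i$ are tuples of vertex-set variables, each $Q_i$ is $\exists$ or $\forall$, and $\psi$ is first-order. Monadic NP is the case $k=1$. Given integer weights for placing a vertex in a set of $\bar X_1$, the weight of an assignment is the sum of these weights.

**Theorem 16.** *For every $k$-block formula $\varphi$, there is an algorithm that counts the satisfying assignments in a colored graph and computes their minimum weight. On every monadically dependent class, and for every $\varepsilon>0$, it runs in time*
$$\exp_k\big(O(\mathsf{rw}^{1+\varepsilon})\big)\cdot n^{O(1)}.$$
*On classes of bounded expansion or bounded twin-width, it runs in time $\exp_k(O(\mathsf{rw}))\cdot n^{O(1)}$.*

Arithmetic on weights is counted at unit cost. The algorithm does not depend on the class or on $\varepsilon$, and the exponent of $n$ is an absolute constant.

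### 7.1 Dynamic Programming Algorithm

Let $q$ be the quantifier rank of $\psi$. Let $m$ count the set variables and the input colors.

Compute a rank decomposition of width at most $w=O(\mathsf{rw}+1)$, with $w\ge2$. For each node $t$, choose $P_t\subseteq V(G)\setminus A_t$ indexing a column basis of the matrix of its cut. Then $|P_t|\le w$. For $a\in A_t$, the *label* $N(a)\cap P_t$ determines $N(a)\setminus A_t$. States at $t$ refer to the frame $(G,A_t,P_t)$.

**Lemma 17.** *Let $t$ have children $s$ and $u$. The state of a coloring of $A_t$ is determined by the states $\sigma,\tau$ of its restrictions to $A_s,A_u$. This state, written $\sigma\oplus\tau$, can be computed in time $w^{O(1)}n^{O(1)}$.*

*Proof.* The label of a vertex at a child determines its label at $t$. The labels of $a\in A_s$ and $b\in A_u$ determine whether $ab$ is an edge. We tabulate both maps.

Let $\bar c$ interleave a tuple $\bar a$ from $A_s$ and a tuple $\bar b$ from $A_u$. We compute $\mathrm{tp}^j(\bar c)$ from the interleaving, $\mathrm{tp}^{j'}(\bar a)$ and $\mathrm{tp}^{j''}(\bar b)$, for any $j',j''\ge j$. The tables give $\mathrm{tp}^0(\bar c)$.

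If $j>0$, a one-vertex extension of $\bar c$ extends either $\bar a$ or $\bar b$. We recurse on each child of the first type, keeping the second, and on each child of the second, keeping the first. We then sort the results and remove duplicates.

The recursion has depth $q$. By Theorem 10, its branching is polynomial in $w$. ∎

*Proof of Theorem 16.* Let $\chi_i$ denote an assignment of $\bar X_i$ within $A_t$. Let $\sigma_t(\chi_1,\dots,\chi_k)$ be the state of the resulting coloring, including the input colors. For $1\le i<k$, define
$$\sigma_t(\chi_1,\dots,\chi_i)=\{\sigma_t(\chi_1,\dots,\chi_i,\chi_{i+1}):\ \chi_{i+1}\text{ arbitrary}\}.$$
Let $\Sigma^i_t$ be the set of values taken with $i$ arguments. Theorem 10 gives $|\Sigma^k_t|\le2^{O(w^{1+\varepsilon})}$, and clearly $|\Sigma^i_t|\le2^{|\Sigma^{i+1}_t|}$. So all these sets have size at most $\exp_k(O(w^{1+\varepsilon}))$.

We compute the sets $\Sigma_t^i$ bottom-up. For each element of $\Sigma^1_t$, we also store the number and the minimum weight of the assignments $\chi_1$ that produce it.

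**Leaf node.** There are constantly many assignments, and we list them.

**Join node.** Extend $\oplus$ to sets by
$$\sigma\oplus\tau=\{\sigma'\oplus\tau':\sigma'\in\sigma,\ \tau'\in\tau\}.$$
An assignment on $A_t$ is an arbitrary pair of assignments on $A_s$ and $A_u$. By Lemma 17 and downward induction on $i$, the value of an assignment at $t$ is the $\oplus$ of the values of its restrictions. Thus
$$\Sigma^i_t=\{\sigma\oplus\tau:\sigma\in\Sigma_s^i,\ \tau\in\Sigma^i_u\}.$$
We tabulate $\oplus$ for $i=k,\dots,1$. For each pair on level $1$, we multiply the counts and add the weights. Among pairs with the same result, we sum the counts and keep the least weight.

**Root.** Here $A_t=V(G)$ and $P_t=\emptyset$. A state determines the truth of $\psi$, by evaluating its quantifiers along the tree. Each further level of sets evaluates one block $Q_i\bar X_i$. Hence an element of $\Sigma_t^1$ determines the truth of $\varphi$, and we combine the accepting entries.

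The total time is polynomial in $n$ and in the bound on the table sizes. For bounded expansion or bounded twin-width, use Theorem 10(2) for that bound. ∎

### 7.2 Consequences and Optimality

*Proof of Theorem 1.* For rank-width, combine Theorem 5 with the case $k=1$ of Theorem 16. The inequalities $\mathsf{rw}\le\mathsf{cw}<2^{\mathsf{rw}+1}$ transfer both statements to clique-width, as $h$ is arbitrary.

Let $\mathcal C$ be closed under subgraphs. If it is nowhere dense, it is monadically dependent, and we use $\mathsf{rw}\le\mathsf{tw}+1$. Otherwise it transduces all graphs, and Theorem 5(2) applies. ∎

*Proof of Corollary 2.* To handle edge sets, subdivide every edge once and color the new vertices. This preserves bounded expansion and increases the treewidth by at most one. Then apply Theorem 16.

For a fixed bound on the diameter, all distances are first-order definable. Hence so are resolving sets, strong resolving sets and geodetic sets. Locating-dominating sets are first-order definable on all graphs.

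Finally, graphs excluding a fixed minor have bounded expansion and treewidth $O(\sqrt n)$ [AST90]. ∎

**Proposition 18.** *Assume the ETH and let $k\ge2$. Some sentence with $k$ blocks of set quantifiers cannot be decided in time $\exp_k(o(\mathsf{tw}))\cdot n^{O(1)}$ on colored graphs of maximum degree four.*

*Proof.* By [FHP20], the ETH excludes time $\exp_k(o(t))\cdot n^{O(1)}$ for quantified 3-CNF formulas with $k$ blocks, the innermost existential, and primal treewidth $t$.

In time $2^{O(t)}n^{O(1)}$, compute a tree decomposition of width $O(t)$ and maximum degree three. Repeating bags, give each clause its own bag containing its variables. Create a copy of each variable for every bag containing it, and join copies of the same variable in adjacent bags. Join a vertex for each clause to the copies of its variables in its bag. Colors record the clause vertices, the blocks and the signs. The graph has maximum degree four and treewidth $O(t)$.

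Let $X_i$ select the true copies in block $i$, and quantify it as that block is quantified. Let $c_i$ be the first-order statement that $X_i$ is constant on adjacent copies in block $i$. Let $\mathrm{sat}$ say that all clauses are satisfied. The first-order part of the sentence is
$$c_1\circ_1\big(c_2\circ_2\cdots(c_k\circ_k\mathrm{sat})\big),$$
where $\circ_i$ is $\wedge$ for an existential block and $\to$ for a universal one. This sentence holds exactly when the quantified formula is true. ∎

## 8 Conclusion

For monadic NP on hereditary classes, the worst-case dependence on rank-width is either almost single-exponential or exceeds every fixed tower, unless P = NP. Monadic dependence decides which. In particular, the bounded-diameter lower bounds of Foucaud et al. cannot be reproduced on minor-free graphs or on any other nowhere dense class.

Theorem 1 classifies graph classes, and the hard problems of Section 5 are built for that purpose. It does not say which individual problems are hard on a given class. It also remains open for which classes the $\varepsilon$ can be removed; classes of bounded merge-width are a natural next case. Finally, our analysis gives no useful bound on the hidden constants. Finding such bounds for specific problems, such as Metric Dimension on minor-free graphs of growing diameter, would be worthwhile.

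## References

- [AA14] H. Adler, I. Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. *Eur. J. Combin.*, 2014.
- [AST90] N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. *J. AMS*, 1990.
- [BDJ23] B. Bergougnoux, J. Dreier, L. Jaffke. A logic-based algorithmic meta-theorem for mim-width. SODA 2023.
- [BDSZ25] É. Bonnet, J. Duron, J. Sylvester, V. Zamaraev. Adjacency labeling schemes for small classes. ITCS 2025.
- [BGO+24] É. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomassé, S. Toruńczyk. Twin-width IV: ordered graphs and matrices. *J. ACM*, 2024.
- [BKTW22] É. Bonnet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width I: tractable FO model checking. *J. ACM*, 2022.
- [BS85] J. Baldwin, S. Shelah. Second-order quantifiers and the complexity of theories. *Notre Dame J. Formal Logic*, 1985.
- [CFMT24] D. Chakraborty, F. Foucaud, D. Majumdar, P. Tale. Tight (double) exponential bounds for identification problems: locating-dominating set and test cover. ISAAC 2024.
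- [CMR00] B. Courcelle, J. Makowsky, U. Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. *Theory Comput. Syst.*, 2000.
- [Cou90] B. Courcelle. The monadic second-order logic of graphs I. *Inf. Comput.*, 1990.
- [CS15] A. Chernikov, P. Simon. Externally definable sets and dependent pairs II. *Trans. AMS*, 2015.
- [DMM+26] J. Dreier, N. Mählmann, R. McCarty, M. Pilipczuk, S. Toruńczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941.
- [DMT24] J. Dreier, N. Mählmann, S. Toruńczyk. Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes. STOC 2024; arXiv:2403.15201.
- [DMT26] J. Dreier, N. Mählmann, S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143.
- [EGK+17] K. Eickmeyer et al. Neighborhood complexity and kernelization for nowhere dense classes of graphs. ICALP 2017.
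- [EK21] S. Eshel, I. Kaplan. On uniform definability of types over finite sets for NIP formulas. *J. Math. Logic*, 2021; arXiv:1904.10336.
- [FG04] M. Frick, M. Grohe. The complexity of first-order and monadic second-order logic revisited. *Ann. Pure Appl. Logic*, 2004.
- [FGK+24] F. Foucaud, E. Galby, L. Khazaliya, S. Li, F. Mc Inerney, R. Sharma, P. Tale. Problems in NP can admit double-exponential lower bounds when parameterized by treewidth or vertex cover. ICALP 2024; arXiv:2307.08149.
- [FHP20] J. Fichte, M. Hecher, A. Pfandler. Lower bounds for QBFs of bounded treewidth. LICS 2020.
- [Gai82] H. Gaifman. On local and non-local properties. Herbrand Symposium, 1982.
- [GPPT22] J. Gajarský, M. Pilipczuk, W. Przybyszewski, S. Toruńczyk. Twin-width and types. ICALP 2022; arXiv:2206.08248.
- [GPS+24] J. Gajarský, M. Pilipczuk, M. Sokołowski, G. Stamoulis, S. Toruńczyk. Elementary first-order model checking for sparse graphs. LICS 2024.
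- [HK21] J. van den Heuvel, H. Kierstead. Uniform orderings for generalized coloring numbers. *Eur. J. Combin.*, 2021.
- [LPS+26] D. Lokshtanov, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. Fine-grained bounds for Courcelle's theorem. arXiv:2607.02033.
- [MM16] D. Marx, V. Mitsou. Double-exponential and triple-exponential bounds for choosability problems parameterized by treewidth. ICALP 2016.
- [OS06] S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B*, 2006.
- [Oum08] S. Oum. Rank-width is less than or equal to branch-width. *J. Graph Theory*, 2008.
- [Pil11] M. Pilipczuk. Problems parameterized by treewidth tractable in single exponential time: a logical approach. MFCS 2011.
- [PST18] M. Pilipczuk, S. Siebertz, S. Toruńczyk. On the number of types in sparse graphs. LICS 2018.
- [U26] Almost linear neighborhood complexity in monadically dependent classes, via UDTFS. arXiv:2612.26832.
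- [VV86] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theor. Comput. Sci.*, 1986.
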